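# Optimal stability of the multiscale mapper

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability bound of Dey, Mémoli and Wang for the multiscale mapper does not tend to zero with the perturbation. We determine the best possible bound under their hypotheses, in every homological degree. We then characterize the towers of covers of a geodesic space for which the multiscale mapper is Lipschitz stable, with no additive error. Finally, we construct such towers with bounded overlap. The trade-off between overlap and Lipschitz constant is optimal up to an absolute exponent. For mapper graphs of real-valued functions, the optimal Lipschitz constant is exactly 6.

## 1. Introduction

### Setting

Let $(Z,\rho)$ be a compact path-connected metric space. A *tower* $\mathfrak U=(\mathcal U_t)_{t\ge s}$, with $s>0$, is a family of finite covers of $Z$ by path-connected open sets, with compatible refinement maps $\mathcal U_t\to\mathcal U_{t'}$ for $t\le t'$.

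- The tower is *normalized* if every member of $\mathcal U_t$ has diameter at most $t$.
- It is *$(c,s)$-good* if it is normalized, $s\le\operatorname{diam}Z$, and every $O\subset Z$ with $\operatorname{diam}O\ge s$ lies in a member of $\mathcal U_{c\operatorname{diam}O}$.
- Its *multiplicity* is at most $m$ if no point lies in more than $m$ members of any $\mathcal U_t$.
- Towers $\mathfrak U,\mathfrak V$ are *$\eta$-interleaved* if $\mathcal U_t$ refines $\mathcal V_{t+\eta}$ and $\mathcal V_t$ refines $\mathcal U_{t+\eta}$ for all $t$.

For continuous $f:X\to Z$, the cover $f^*\mathcal U_t$ consists of the path components of the sets $f^{-1}(W)$, $W\in\mathcal U_t$. The *multiscale mapper* [1] is the tower of nerves of these covers. If the multiplicity is at most $m$, the nerves have dimension at most $m-1$.

Let $D_k(\mathfrak U,f)$ be its degree-$k$ persistence diagram over a fixed field, with homology taken to be zero for $t<s$. Let $D_k^{\log}(\mathfrak U,f)$ be the same diagram in the parameter $\log t$. Whenever we mention a diagram, the corresponding homology groups are assumed finite-dimensional. This holds for the *well-behaved* maps of [1], under which path-connected open sets have preimages with finitely many path components.

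Write $d_B$ for bottleneck distance and $d_\infty(f,g)=\sup_x\rho(f(x),g(x))$.

### Previous results

The main stability theorem of Dey, Mémoli and Wang [1] says that if $\mathfrak U,\mathfrak V$ are $\eta$-interleaved $(c,s)$-good towers and $d_\infty(f,g)\le\delta$, then
$$d_B\big(D_k^{\log}(\mathfrak U,f),D_k^{\log}(\mathfrak V,g)\big)\le\log\big(2c\max(s,\delta)+c+\eta\big)+\max\big(0,\log\tfrac1s\big).\tag{1}$$
In any unit of length, the right side is at least $\log\big(c+2c\max(1,\delta/s)+\eta/s\big)\ge\log 3c$.

For $f=g$, they also prove the bound $\eta$ in the parameter $t$. Their later comparison with an intrinsic Čech filtration [2] gives, for $f=g$, the bound $2\log 2c$ in the parameter $\log t$. To my knowledge these are the best previous bounds in this setting.

In related work, Bungula and Darcy [3] prove a $2\delta$-interleaving for a two-parameter mapper of point clouds. Leitão [4] develops the general passage from interleavings of covers to interleavings of complexes.

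### New results

Put $\Lambda_0=1$, and define $\Lambda_k$ for $k\ge1$ as follows.

| | $\Lambda_1$ | $\Lambda_k$ for $k\ge2$ |
|---|---|---|
| $\delta>0$ | $\frac12\big(c+\sqrt{c^2+8c\delta/s}\big)$ | $c\,(1+2\delta/s)$ |
| $\delta=0$ | $\min\big\{c,\ \frac12\big(1+\sqrt{1+4\eta/s}\big)\big\}$ | $\min\{c,\ 1+\eta/s\}$ |

**Theorem 1 (the optimal bound).** Under the hypotheses of (1),
$$d_B\big(D_k^{\log}(\mathfrak U,f),D_k^{\log}(\mathfrak V,g)\big)\le\log\Lambda_k .$$
For every $c>1$, $s>0$, $\delta,\eta\ge0$ and $k\ge 0$, no smaller bound holds. This remains true for well-behaved maps between finite graphs and, when $\delta>0$, with $\mathfrak U=\mathfrak V$.

Thus for $\delta>0$ the optimal bound does not involve $\eta$, and it tends to $\log c$ as $\delta\downarrow0$. To remove this residual error, one needs a different condition on the tower. For $L>0$, call $\mathfrak U$ *$L$-stable* if
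$$d_B\big(D_k(\mathfrak U,f),D_k(\mathfrak U,g)\big)\le L\,d_\infty(f,g)\qquad\text{for all }X,f,g,k.\tag{2}$$
Let $A^r$ denote the open $r$-neighbourhood of $A\subset Z$.

**Theorem 2 (characterization).** If $Z$ is geodesic, the following are equivalent.

1. $\mathfrak U$ is $L$-stable.
2. Inequality (2) holds for $X=S^1$ and $k=1$.
3. Whenever $W\in\mathcal U_t$, $r>0$ and $t'>t+Lr$, the set $W^r$ lies in a member of $\mathcal U_{t'}$.

For such $\mathfrak U$, and any $\mathfrak V$ that is $\eta$-interleaved with it, the right side of (1) can be replaced by $\log\big(1+(L\delta+\eta)/s\big)$.

For example, balls of radius $t/2$ about a fixed fine sample form a 2-stable tower. However, its multiplicity is the size of the sample, which is unbounded as $s\to0$. The next theorem gives stable towers whose multiplicity does not depend on $s$.

A space has *doubling dimension at most $d$* if every closed ball is covered by $2^d$ closed balls of half the radius.

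**Theorem 3 (the cost of Lipschitz stability).** There is an absolute constant $C$ such that the following hold.

**(a)** Let $Z$ be geodesic with doubling dimension at most $d$, where $d\ge1$. For every $L>2$ and $0<s\le\operatorname{diam}Z$, there is an $L$-stable tower that is $(c,s)$-good for all $c>L$ and has multiplicity at most
$$\Big[\,2d\,\Big(\frac{L}{L-2}\Big)^{d}\,\Big]^{C}.$$

**(b)** Let $Z$ be the unit ball of any $d$-dimensional normed space. If normalized $L$-stable towers of multiplicity at most $m$ exist for arbitrarily small $s$, then $L>2$ and
$$m\ge\max\Big\{d+1,\ \Big(\frac L{L-2}\Big)^d\Big\}.$$

**(c)** On $Z=[0,1]$, normalized $L$-stable towers of multiplicity at most 2 exist for arbitrarily small $s$ if and only if $L\ge6$.

The balls in (b) have doubling dimension at most $d\log_25$. So (a) is optimal up to the exponent $C$, for every $L$ and every norm. In particular, the best Lipschitz constant attainable with nerves of dimension $d^{O(1)}$ has order $d/\log d$. We do not determine the best exponent.

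## 2. Preliminaries

For a cover $\mathcal A$ of $X$, let $K(\mathcal A)$ be its Vietoris complex. Its simplices are the finite subsets of members of $\mathcal A$. If $\mathcal A$ refines $\mathcal B$, then $K(\mathcal A)\subset K(\mathcal B)$. We use two standard theorems.

- **Dowker's theorem** [5, 6]. The nerve of $\mathcal A$ and $K(\mathcal A)$ have isomorphic homology, naturally with respect to refinement.
- **Algebraic stability** [7]. The diagrams of $\varepsilon$-interleaved pointwise finite-dimensional persistence modules are within bottleneck distance $\varepsilon$.

We may therefore work with the filtration $K_t(\mathfrak U,f)=K(f^*\mathcal U_t)$. Mutual inclusions of two such filtrations after a shift by $\varepsilon$ give $d_B\le\varepsilon$.

The surjectivity in the next lemma is due to [2]. We include a short proof.

**Lemma 4.** Let $\mathcal A,\mathcal B$ be pullbacks to $X$ of open covers, possibly under different maps. Then $H_0K(\mathcal A)$ has the path components of $X$ as a basis. If $\mathcal A$ refines $\mathcal B$, then $H_1K(\mathcal A)\to H_1K(\mathcal B)$ is onto.

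*Proof.* By the Lebesgue number lemma, every path in $X$ subdivides into subpaths that lie in members of $\mathcal A$. The subdivision points form an edge path in $K(\mathcal A)$. Since members of $\mathcal A$ are path-connected, the first claim follows.

Given an edge of $K(\mathcal B)$, join its ends by a path inside a member $B\in\mathcal B$. The resulting edge path in $K(\mathcal A)$ is homologous to the edge, relative to its ends, inside the full simplex on $B$. This proves the second claim. ∎

**Lemma 5.** Let $X=\mathbb R/3\mathbb Z$, let $g:X\to Z$ have period 1, and let $\mathcal W$ be an open cover of $Z$. Then $H_1K(g^*\mathcal W)$ is zero if a member of $\mathcal W$ contains $g(X)$, and is one-dimensional otherwise.

*Proof.* In the first case the complex is a full simplex.

In the second case, periodicity implies that every member of $g^*\mathcal W$ is an arc of length at most 1. Identify $X$ with the unit circle in $\mathbb R^2$. These arcs span at most $120^\circ$, so affine extension maps the complex into $\mathbb R^2\setminus\{0\}$. A fine inscribed polygon is a cycle of the complex with winding number 1, so $H_1\ne0$.

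A cover by short arcs whose nerve is a cycle refines $g^*\mathcal W$. Hence $\dim H_1\le1$ by Lemma 4. ∎

## 3. The upper bound in Theorem 1

Define
$$\varphi(t)=\begin{cases}c(t+2\delta)&\text{if }\delta>0,\\ \min\{ct,\ t+\eta\}&\text{if }\delta=0.\end{cases}$$
The function $\varphi$ is continuous and increasing, and $\varphi(t)/t$ is nonincreasing. The constants in the table satisfy
$$\varphi(\Lambda_1s)=\Lambda_1^2s,\qquad \varphi(s)=\Lambda_ks\quad(k\ge2).\tag{3}$$

First we show that, for $u\ge s$, every nonempty set $O$ of diameter at most $u$ lies in a member of $\mathcal V_{cu}$. If $\operatorname{diam}O\ge s$, this follows from goodness. Otherwise take a path $\gamma$ that starts in $O$ and visits two points at distance $\operatorname{diam}Z\ge s$. The diameter of $O\cup\gamma([0,\tau])$ is continuous in $\tau$, so it equals $s$ for some $\tau$. Apply goodness to that set.

If $A\in f^*\mathcal U_t$, then $A$ is path-connected and $\operatorname{diam}g(A)\le t+2\delta$. So $A$ lies in a member of $g^*\mathcal V_{c(t+2\delta)}$. If $\delta=0$, it also lies in a member of $g^*\mathcal V_{t+\eta}$. By symmetry,
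$$f^*\mathcal U_t\text{ refines }g^*\mathcal V_{\varphi(t)},\qquad g^*\mathcal V_t\text{ refines }f^*\mathcal U_{\varphi(t)}.\tag{4}$$
For $k\ge2$ we have $\varphi(t)\le\Lambda_kt$, so algebraic stability gives the bound. For $k=0$, the two diagrams coincide by Lemma 4.

Now let $k=1$. By Lemma 4, all bars begin at $s$. They are finite, because $Z$ itself is a member of each cover at scale $c\operatorname{diam}Z$. List the right endpoints of the two diagrams as $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$, padding both lists with $s$.

By (4) and Lemma 4,
$$\dim H_1K_{\varphi(t)}(\mathfrak V,g)\le\dim H_1K_t(\mathfrak U,f).$$
For $t>a_i$ the right side is less than $i$, so $b_i\le\varphi(t)$. Thus $b_i\le\varphi(a_i)$, and likewise $a_i\le\varphi(b_i)$.

Fix $i$, and suppose by symmetry that $a_i\le b_i$.

- If $a_i>\Lambda_1s$, match the two bars. By (3), the cost is $\log(b_i/a_i)\le\log(\varphi(a_i)/a_i)\le\log\Lambda_1$.
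- If $a_i\le\Lambda_1s$, then $b_i\le\Lambda_1^2s$. Match both bars to the diagonal. The cost is at most $\frac12\log(b_i/s)\le\log\Lambda_1$.

This proves the upper bound. ∎

## 4. Optimality in Theorem 1

The statement is invariant under scaling the metric and $s,\delta,\eta$ by a common factor. We let this factor tend to infinity. When $\delta>0$, we choose it so that $\delta$ is an integer and $\delta\ge2$. Since $c>1$, we may assume $s(1-1/c)\ge3$.

### The towers

Let $Z$ be the 1-skeleton of the unit cubical grid on $[-R,R]^n$, with the $\ell_\infty$ metric. Here $R$ is a large integer.

For an integer $w\ge1$, let $\mathcal G(w)$ consist of the nonempty traces on $Z$ of the open cubes of side $w$ with corners in $(\mathbb Z+\frac12)^n$. These traces are path-connected. Keeping the lowest corner fixed defines compatible refinement maps as $w$ increases. A set of diameter $r$ lies in a member of $\mathcal G(w)$ whenever $w\ge r+2$.

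Fix $a\ge s$. For $a'\ge a$, put
$$w_{a'}(t)=\begin{cases}\lceil t/c\rceil+2&\text{if }t<a',\\ \max\{\lceil t/c\rceil+2,\ \lfloor a\rfloor\}&\text{if }t\ge a'.\end{cases}$$
This function is nondecreasing and satisfies $t/c+2\le w_{a'}(t)\le t$. So $(\mathcal G(w_{a'}(t)))_{t\ge s}$ is a $(c,s)$-good tower.

Let $\mathfrak U$ be the tower with $a'=a$. If $\delta>0$, let $\mathfrak V=\mathfrak U$. If $\delta=0$, let $\mathfrak V$ be the tower with $a'=a+\eta$. In both cases the towers are $\eta$-interleaved.

Put $p=\lfloor a/2\rfloor-1$, $q=p+\delta$ and $b=\varphi(a)-8c$. Then:

- **(U)** Every set of diameter at most $2p$ lies in a member of $\mathcal U_a$.
- **(V)** For $t<b$, the cubes defining $\mathcal V_t$ have side less than $2q$.

Property (U) holds because $2p+2\le\lfloor a\rfloor$. For (V), note that $t/c<a+2\delta-8<2q-4$, so $\lceil t/c\rceil+2<2q$. If $\delta>0$, we also have $\lfloor a\rfloor\le2p+3<2q$. If $\delta=0$, then $t<a+\eta$, so the side $\lfloor a\rfloor$ is not yet in use.

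Let $h:\mathbb R^n\to\mathbb R^n$ apply $x\mapsto\operatorname{sgn}(x)\max(|x|-\delta,0)$ to each coordinate. It is affine on grid cells, maps $Z$ into $Z$, and moves points by at most $\delta$. We will choose $g$ and put $f=h\circ g$. Both maps will send each edge of a finite graph linearly onto an edge or a vertex, so both are well-behaved.

### Degree 1

Take $n=1$ and $a=\Lambda_1s$. Let $g:\mathbb R/3\mathbb Z\to Z$ run from $-q$ to $q$ and back once per unit of time. Then $f$ has image $[-p,p]$.

By Lemma 5 and (U), the diagram of $f$ has no bar extending beyond $a$. By Lemma 5 and (V), the diagram of $g$ has a bar containing $[s,b)$. The logarithmic bottleneck distance is therefore at least
$$\min\{\log(b/a),\ \tfrac12\log(b/s)\}.$$
By (3), this tends to $\log\Lambda_1$ as the scaling factor grows.

### Degree $k\ge2$

Take $n=k+1$, $a=s$ and $R>3q$. Let $Y$ be the sphere $\partial[-R,R]^n$ with the hole $(-q,q)^k\times\{R\}$ removed. This is a cubical $k$-disc. Let $X$ be its 1-skeleton and let $g:X\to Z$ be the inclusion.

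*Claim 1. For $s\le t<b$, the nerve of $g^*\mathcal V_t$ is contractible.*

Let $Q$ be an open box with half-integer corners and all sides less than $2q$, and suppose $Q\cap Y\neq\emptyset$.

- If $Q$ misses the hole, then $Q\cap Y$ is the union of the intersections of $Q$ with facets of the cube. At most one facet from each opposite pair meets $Q$.
- If $Q$ meets the hole, it meets only the top facet. Then $Q\cap Y$ is the union of the sets $Q\cap\{x_n=R,\ \pm x_i\ge q\}$ for $i\le k$. For each $i$, at most one sign gives a nonempty set.

In either case the nonempty pieces are convex, and they have a common point because they constrain different coordinates. So $Q\cap Y$ is star-shaped.

By (V), this applies to all intersections of cubes defining $\mathcal V_t$. The nerve theorem says that a finite open cover of a polyhedron, all of whose nonempty intersections are contractible, has a nerve homotopy equivalent to the polyhedron. Thus the traces of these cubes on $Y$ have a contractible nerve.

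It remains to see that $Q\cap X$ is nonempty and connected, since then $g^*\mathcal V_t$ has the same nerve. If a closed grid cell meets $Q$, its vertices in $Q$ are the vertices of a nonempty face contained in $Q$. If two cells meet at a point of $Q$, their common face therefore has a vertex in $Q$. Since $Q\cap Y$ is connected, all its vertices are joined by edge paths in $Q\cap X$. Every other point of $Q\cap X$ is joined along its edge to such a vertex. This proves Claim 1.

*Claim 2. The diagram $D_k(\mathfrak U,f)$ has a bar containing $[s,R-\delta)$.*

Triangulate $Y$ without new vertices. The 1-skeleton of each grid cell is connected, and its image under $f$ has diameter at most 1. So this triangulation is a subcomplex of $K_s(\mathfrak U,f)$.

The 1-skeleton of the rim $\partial Y$ is connected because $k\ge2$, and its image has diameter $2p$. By (U), all vertices of the rim span a simplex of $K_s(\mathfrak U,f)$. Triangulate the hole as a cone on the rim, and send the apex to a rim vertex. This gives a simplicial map
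$$\sigma:\partial[-R,R]^n\to K_s(\mathfrak U,f).$$

Every point of $f(X)$ has norm $R-\delta$. For $t<R-\delta$, extending $f$ affinely over simplices therefore gives a map $F:|K_t(\mathfrak U,f)|\to\mathbb R^n\setminus\{0\}$. The composite $F\sigma$ sends each facet of $[-R,R]^n$ into the corresponding facet of the cube of radius $R-\delta$. So it is linearly homotopic in $\mathbb R^n\setminus\{0\}$ to the inclusion. The class of $\sigma$ is therefore nonzero at scale $t$, which proves Claim 2.

By Claim 1, no bar of $D_k(\mathfrak V,g)$ begins before $b$. The logarithmic bottleneck distance is thus at least
$$\min\Big\{\log\frac bs,\ \frac12\log\frac{R-\delta}s\Big\}.$$
For large $R$ this equals $\log(b/s)$, which tends to $\log\Lambda_k$ as the scaling factor grows. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

**3 ⇒ 1.** Let $d_\infty(f,g)\le\delta<r$. A path component of $f^{-1}(W)$ is mapped by $g$ into $W^r$. Hence $K_t(\mathfrak U,f)\subset K_{t+\varepsilon}(\mathfrak U,g)$ for every $\varepsilon>L\delta$, and symmetrically. This gives (2).

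Composing with an $\eta$-interleaving gives mutual inclusions between the filtrations of $(\mathfrak U,f)$ and $(\mathfrak V,g)$, for every shift $\varepsilon>L\delta+\eta$. Since $t+\varepsilon\le(1+\varepsilon/s)t$, the last assertion of the theorem follows.

**1 ⇒ 2** is immediate.

**2 ⇒ 3.** First assume $t\ge s+Lr$. Suppose $W^r$ lies in none of the members $V_1,\dots,V_N$ of $\mathcal U_{t'}$. Choose $z_j\in W^r\setminus V_j$ and $w_j\in W$ with $\rho(z_j,w_j)<r$.

Define two loops of period 1 on $\mathbb R/3\mathbb Z$. The loop $f$ stays in $W$, visits each $w_j$, and pauses there. The loop $g$ agrees with $f$, except that during the pause at $w_j$ it follows a geodesic to $z_j$ and back. Then $d_\infty(f,g)\le r$.

By Lemma 5, the diagram of $f$ has no bar extending beyond $t$, while that of $g$ has a bar containing $[s,t']$. Their distance is at least
$$\min\{t'-t,\ (t'-s)/2\}>Lr,$$
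a contradiction.

For general $t$, choose $n$ with $t'>t+Lr+Lr/n$. Put $W$ inside a member at scale $t_0=t+Lr/n$. Divide $[t_0,t']$ into $n$ equal steps, each longer than $Lr/n$, and apply the case just proved at every step with radius $r/n$. Since $Z$ is geodesic, taking the $r/n$-neighbourhood $n$ times gives $W^r$. ∎

## 6. Nested sparse partitions

Theorem 3(a) rests on the following proposition. In this section balls are closed, and partitions $\mathcal P_0,\mathcal P_1,\dots$ are *nested* if each refines the next.

**Proposition 6.** Let $Z$ be compact with doubling dimension at most $d$, where $d\ge1$. Let $\beta>0$, $\Delta_0>0$ and $\Delta_i=2^i\Delta_0$. There are nested finite partitions $\mathcal P_i$ whose parts have diameter at most $\Delta_i$, such that every ball of radius $\beta\Delta_i$ meets at most $[2d(1+\beta)^d]^C$ parts of $\mathcal P_i$. Here $C$ is an absolute constant.

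At a single scale, this trade-off is due to Filtser [8]. Busch et al. [9] construct nested sparse partitions, with a stronger diameter guarantee, whose successive scales have ratio $\tilde O(d^3)$. We need a constant ratio, because the ratio multiplies the Lipschitz constant.

The proof uses the sampling rule of Kleinberg and Tardos [10], and the idea of counting clusters until one swallows a ball, as in [11]. Across scales these counts form a branching process whose distribution is exactly geometric. This handles a block of $O(\log 2d)$ scales. We then join the blocks in two alternating chains.

We use the **Lovász local lemma** [12] in the following form. Suppose finitely many events are determined by independent random variables. Suppose each event shares variables with at most $D$ of the events, itself included, and has probability at most $1/(eD)$. Then with positive probability none of the events occurs.

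An *$a$-net* is a maximal set whose pairwise distances exceed $a$. Iterating the doubling condition shows that, for $R\ge a$, a set with pairwise distances exceeding $a$ has at most $(4R/a)^d$ points in any ball of radius $R$.

**Lemma 7 (one block).** Let $1\le\alpha\le d$, $T=\lceil\log_2(32\alpha)\rceil$, $a_0>0$ and $a_j=2^ja_0$. There are nested finite partitions $\mathcal R_0,\dots,\mathcal R_{T-1}$ such that parts of $\mathcal R_j$ have diameter at most $8a_j$, and every ball of radius $a_j/(2\alpha)$ meets at most
$$m_1=\big\lceil 2e^{12d/\alpha}\log(eD)\big\rceil$$
parts of $\mathcal R_j$, where $D=7d\,(2560d^2)^d$.

*Proof.* Note that $T\le7d$ and $a_{T-1}<32\alpha a_0$.

**Weights.** Let $N_j$ be an $a_j$-net. For $p\in N_j$, put
$$w_{j,p}(x)=\max\big\{e^{-3d\rho(x,p)/a_j}-e^{-12d},\ 0\big\}.$$
This vanishes unless $\rho(x,p)<4a_j$. For a ball $B=B(x,r)$ with $r\le a_j$, we claim that
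$$\theta_j(B):=\frac{\sum_p\inf_Bw_{j,p}}{\sum_p\sup_Bw_{j,p}}\ \ge\ (1-e^{-3d})\,e^{-6dr/a_j}.\tag{5}$$
Only points $p$ within $5a_j$ of $x$ contribute, and there are at most $20^d\le e^{3d}$ of them. Let $S$ be the sum of $e^{-3d\rho(x,p)/a_j}$ over these points, and put $u=3dr/a_j\le3d$. Some $p$ is within $a_j$ of $x$, so $e^{-u}S\ge e^{-6d}$. The denominator in (5) is at most $e^uS$. The numerator is at least
$$e^{-u}S-e^{-9d}\ge(1-e^{-3d})e^{-u}S.$$
This proves (5).

**Random partitions.** We give each point an *address*, which is a sequence of labels. Start with the empty address and append one label at each level $j=T-1,\dots,0$.

For every level $j$, every possible preceding address $\sigma$ and every $p\in N_j$, take an independent rate-one Poisson process on $[0,\infty)$. Give its arrivals independent uniform marks in $[0,1]$. A point $x$ with address $\sigma$ examines the processes $(j,\sigma,p)$, $p\in N_j$, and selects the earliest arrival whose mark is less than $w_{j,p}(x)$. If this is the $n$th arrival at $p$, the point appends the label $(p,n)$.

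Let $\mathcal R_j$ group points by their address after level $j$. These partitions are nested, and their parts have diameter at most $8a_j$. Every point has weight at least $e^{-3d}-e^{-12d}$ for some $p\in N_j$. Almost surely, each of the countably many processes has a mark below this number. So the partitions are almost surely well defined and finite.

**The number of parts meeting a ball.** Fix $i<T$ and a ball $B$ of radius $a_i/\alpha$. Say that an arrival *hits* $B$ if its mark is less than $\sup_Bw_{j,p}$, and *swallows* $B$ if its mark is less than $\inf_Bw_{j,p}$.

Build a tree of addresses from the empty address down through level $i$. The children of $\sigma$ correspond to the hitting arrivals in the processes $(j,\sigma,\cdot)$, up to and including the first swallowing arrival. No point of $B$ with address $\sigma$ can select any other arrival. So the number $M$ of leaves bounds the number of parts of $\mathcal R_i$ that meet $B$.

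Successive hitting arrivals swallow $B$ independently, each with probability $\theta_j(B)$. The number of children is therefore geometric on $\{1,2,\dots\}$ with parameter $\theta_j(B)$, independently for different addresses.

The generating function $G_\theta$ of this geometric law satisfies
$$1/G_\theta(z)-1=(1/z-1)/\theta.$$
Hence $G_\theta\circ G_{\theta'}=G_{\theta\theta'}$, and $M$ is itself geometric. By (5), its parameter is
$$\theta=\prod_{j=i}^{T-1}\theta_j(B)\ge(1-7d\,e^{-3d})\,e^{-12d/\alpha}\ge\tfrac12e^{-12d/\alpha}.$$
Therefore $\Pr(M>m_1)\le e^{-\theta m_1}\le1/(eD)$.

**All balls at once.** For each $i<T$ and each $x$ in an $a_i/(2\alpha)$-net, consider the event $M>m_1$ for the ball $B(x,a_i/\alpha)$. It depends only on processes whose point $p$ is within $5a_{T-1}$ of $x$. Two such events can share processes only if their centres are within $10a_{T-1}<320\alpha a_0$ of each other. So each event shares processes with at most $T(2560\alpha^2)^d\le D$ events.

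By the local lemma, with positive probability none of these events occurs. Every ball of radius $a_i/(2\alpha)$ lies in one of the tested balls of level $i$, which proves the lemma. ∎

*Proof of Proposition 6.* Fix $1\le\alpha\le d$ and put $a_i=\Delta_i/16$. Block $l$ consists of the indices $lT\le i<(l+1)T$. Apply Lemma 7 in each block to obtain partitions $\mathcal R_i$ for all $i\ge0$.

**Joining blocks of equal parity.** We inductively define partitions $\mathcal R_i'$ whose parts have diameter at most $\Delta_i$. In blocks 0 and 1, put $\mathcal R'_i=\mathcal R_i$.

For $l\ge2$, consider $\mathcal R'_{(l-1)T-1}$, the coarsest partition of block $l-2$. Let $\pi_l:Z\to Z$ collapse each of its parts to a chosen point of that part. For $i$ in block $l$, let $\mathcal R_i'$ consist of the nonempty preimages under $\pi_l$ of parts of $\mathcal R_i$.

The map $\pi_l$ moves points by at most
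$$16a_{(l-1)T-1}=8\cdot2^{-T}a_{lT}\le a_i/(4\alpha).$$
So parts of $\mathcal R'_i$ have diameter at most $8a_i+a_i/2\le\Delta_i$. Also, $\pi_l$ maps a ball of radius $a_i/(4\alpha)=\Delta_i/(64\alpha)$ into a ball of radius $a_i/(2\alpha)$. The former ball therefore meets at most $m_1$ parts of $\mathcal R'_i$.

By construction, the partitions in even blocks form one nested chain, and those in odd blocks form another.

**Combining the chains.** For $i$ in block $l$, let $\mathcal P_i$ be the common refinement of $\mathcal R'_i$ and $\mathcal R'_{(l+1)T}$.

These partitions are nested within each block. For $i=(l+1)T-1$, the partition $\mathcal P_i$ refines $\mathcal R'_{i+1}$. It also refines $\mathcal R'_{(l+2)T}$, because $\mathcal R'_i$ does. Hence it refines $\mathcal P_{i+1}$.

Every ball of radius $\Delta_i/(64\alpha)$ meets at most
$$m_1^2\le(2d)^{O(1)}e^{24d/\alpha}$$
parts of $\mathcal P_i$.

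**Choice of $\alpha$.** If $\beta\le1/64$, take $\alpha=\min\{d,1/(64\beta)\}$. Then $\beta\le1/(64\alpha)$ and $d/\alpha\le1+64\beta d$. The required bound follows from $e^\beta\le(1+\beta)^2$.

If $\beta>1/64$, take $\alpha=1$, and cover a ball of radius $\beta\Delta_i$ by $(256\beta)^d$ balls of radius $\Delta_i/64$. The required bound follows because $256e^{24}\beta\le(1+\beta)^{O(1)}$ in this range. ∎

## 7. Proof of Theorem 3

### Part (a)

Apply Proposition 6 with
$$\Delta_i=(1-2/L)\,2^is,\qquad \beta=\frac2{L-2},\qquad\text{so that }1+\beta=\frac L{L-2}.$$
For $2^is\le t<2^{i+1}s$, let $\mathcal U_t$ consist of the path components of the sets $P^{t/L}$, $P\in\mathcal P_i$.

Open balls in $Z$ are path-connected. So these components are open, and each contains an open ball of radius $t/L$. By compactness there are finitely many. Nestedness gives compatible refinement maps. We check the remaining properties.

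- **Normalization.** Each member has diameter at most $\Delta_i+2t/L\le t$.
- **Stability.** Let $W$ be a component of $P^{t/L}$ and let $t'>t+Lr$. Then $W^r$ is path-connected and lies in $(P')^{t'/L}$, where $P'\supset P$ is the part used at scale $t'$. So Theorem 2 applies.
- **Goodness.** Every open ball of radius $t/L$ lies in a member of $\mathcal U_t$. If $c>L$, a set of diameter $u\ge s$ lies in the open ball of radius $cu/L$ about any of its points.
- **Multiplicity.** The number of members containing $x$ is at most the number of parts that meet the ball $B(x,t/L)$. Since $t/L<\beta\Delta_i$, Proposition 6 gives the stated bound. ∎

### A consequence of stability

For the lower bounds, apply condition 3 of Theorem 2 to members of $\mathcal U_s$. It shows that in an $L$-stable tower,
$$\text{every open ball of radius }r<(t-s)/L\text{ lies in a member of }\mathcal U_t.\tag{6}$$

### Part (b)

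The ball $Z$ has covering dimension $d$, so every sufficiently fine open cover has multiplicity at least $d+1$. Thus $m\ge d+1$.

For the other bound, we combine (6) with a volume argument known for single partitions [13]. Normalize volume so that $\operatorname{vol}Z=1$, and write $v(A)=(\operatorname{vol}A)^{1/d}$. The Brunn–Minkowski inequality states that $v(A+B)\ge v(A)+v(B)$ for nonempty $A,B$, provided all three sets are measurable.

For small $s$, put $t=\sqrt s$ and $r=(t-2s)/L$. For $W\in\mathcal U_t$, define the closed set
$$A_W=\{x\in(1-r)Z:\ x+r\operatorname{int}Z\subset W\}.$$
By (6), these sets cover $(1-r)Z$.

Since $W-W\subset tZ$, we have $v(W)\le t/2$. If $A_W\ne\emptyset$, then $v(A_W)+r\le v(W)$. Hence $2r\le t$ and $v(A_W)\le(1-2r/t)\,v(W)$. Summing volumes gives
$$(1-r)^d\le(1-2r/t)^d\sum_W\operatorname{vol}W\le(1-2r/t)^d\,m.$$
As $s\to0$, we have $r\to0$ and $2r/t\to2/L$. Thus $L\ge2$ and $1\le(1-2/L)^dm$, which gives $L>2$ and the claimed bound. ∎

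### Part (c)

**Existence.** It suffices to treat $L=6$. Use the construction of part (a), with $\mathcal P_i$ the partition of $[0,1]$ by the intervals $[j\Delta_i,(j+1)\Delta_i)$, where $\Delta_i=\frac23 2^is$. A ball of radius $t/6$ has length at most $t/3<\Delta_i$, so it meets at most two parts.

**Necessity.** Consider a normalized $L$-stable tower of multiplicity at most 2. By (6), any two points at distance less than $\ell(t)=2(t-s)/L$ lie in a common member of $\mathcal U_t$.

List the distinct inclusion-maximal members of $\mathcal U_t$ from left to right as $I_1,\dots,I_n$. Consecutive intervals overlap. No member contains both the left endpoint of $I_{j+1}$ and the right endpoint of $I_j$. So each overlap $I_j\cap I_{j+1}$ has length at least $\ell(t)$. The overlaps are pairwise disjoint, because the multiplicity is at most 2. This has two consequences for $t>s$.

- We have $n\le1+1/\ell(t)$.
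- If two distinct maximal members avoid both 0 and 1, their union contains three overlaps, and so has length at least $3\ell(t)$.

Fix $0<t_0<1/12$ with $1/(3t_0)>1+6L$, and suppose $s<t_0$. Let $\nu(t)$ be the number of maximal members that meet $[1/3,2/3]$. Normalization gives $\nu(t_0)\ge1/(3t_0)$. The first consequence gives $\nu(1/6)\le1+6L<\nu(t_0)$.

Divide $[t_0,1/6]$ into steps of length at most $s$. At some step $t\to t'$, the number $\nu$ decreases. Two of the members counted by $\nu(t)$ must then lie in one member of $\mathcal U_{t'}$. They avoid 0 and 1, since their lengths are at most $1/6$. The second consequence gives
$$t+s\ge t'\ge3\ell(t)=6(t-s)/L.$$
Since $t\ge t_0$, it follows that $L\ge6(t_0-s)/(t_0+s)$. Letting $s\to0$ gives $L\ge6$. ∎
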